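\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\ff{\mathfrak{f}}
\def\eps{\varepsilon}
\def\tx{\widetilde\xi}

\title[Power variations of the stochastic heat equation]{Asymptotic error distribution for the power variations of the stochastic heat equation with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the temporal variations, at a fixed site, of the solution to the stochastic heat equation with multiplicative noise. A central limit theorem was known when the spatial covariance is a Riesz kernel of order $\alpha<1$. We prove one for space-time white noise and for every order $\alpha<2$. When $\alpha\geq1$, finitely many corrections must be added to the centring. For white noise we compute the resulting bias of the $p$th power variation for all $p>0$, and it vanishes for every diffusion coefficient only if $p=2$. We also show that trapezoidal Riemann sums of the solution violate the chain rule by an explicit term.
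\end{abstract}

\maketitle

\section{Introduction}

The stochastic heat equation has been a basic example of a stochastic partial differential equation since Walsh's lectures \cite{walsh}. With multiplicative noise it models diffusion in a random potential and, after taking a logarithm, the growth of interfaces. The solution is often recorded at one site and at high frequency, and the parameters are then estimated from the power variations of the record. Confidence intervals for such estimators require a central limit theorem.

Consider the equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\Delta u+b(u)+\sigma(u)\,\xi,\qquad t>0,\ y\in\R^d,
\end{equation}
where the Gaussian noise $\xi$ is white in time and has spatial covariance $\Lambda$. We treat the two scale invariant cases:
\begin{itemize}
\item[(W)] space-time white noise: $d=1$, $\Lambda$ is the Dirac mass, and $\alpha:=1$;
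\item[(R)] Riesz noise: $\Lambda(y)=|y|^{-\alpha}$ with $0<\alpha<\min(2,d)$.
\end{itemize}
The restriction $\alpha<2$ is Dalang's condition for the existence of a random field solution \cite{dalang}. At a fixed site, the solution behaves locally like $\sigma(u)$ times a fractional Brownian motion of index
\[
H=\frac{2-\alpha}{4}\in\Big(0,\frac12\Big);
\]
see \cite{ksxz} for the case (W), where $H=\frac14$.

Laws of large numbers for the variations of $u$ are well understood, see Posp\'\i\v sil and Tribe \cite{pt}, Chong \cite{chong1}, and the recent work \cite{lhy} on fractional equations. Central limit theorems for additive noise are proved in \cite{swanson,bt,ch}. In \cite{chong1} the noise may carry a random coefficient, but its H\"older exponent in time must exceed $\frac12$, which rules out $\sigma(u)$. The closest result to ours is that of Chong \cite{chong2}, who obtained a central limit theorem without bias for multiplicative Riesz noise with $\alpha<1$, and who anticipated that this statement breaks down at $\alpha=1$.

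The threshold has a simple origin. Freezing $\sigma(u)$ on a time step $1/n$ creates errors of relative orders $n^{-H},n^{-2H},\ldots$ The first one cancels for even statistics, but the second one is negligible against $n^{-1/2}$ only if $\alpha<1$. To our knowledge, no central limit theorem has been proved for $\alpha\geq1$, even for the quadratic variation of the white noise equation with $\sigma(u)=u$. The purpose of this paper is to treat the whole range.

\medskip

Garino, Nourdin and Vallois \cite{gnv} found the error distribution of Riemann sums of fractional integrals by combining a weighted limit theorem with an expansion of the integrand as a controlled path \cite{gubinelli}. In their approach the remainder is estimated only through its correlations, and not path by path. We adapt their two steps to \eqref{she}.
\begin{itemize}
\item \textit{\underline{Step 1}: weighted limit theorem}. We prove stable convergence for functionals of the increments of the linear equation, with the solution $u$ entering as a slowly varying weight. This uses big blocks and the martingale approximation of Gordin \cite{gordin} and McLeish \cite{mcleish}.
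\item \textit{\underline{Step 2}: Taylor expansion}. We expand a functional of the increments of $u$ in powers of $n^{-H}$, with coefficients that are functions of the current value of $u$. The remainder is not small, but its conditional expectation given the past at a distance of $K$ steps is $O(K^{-\theta})$ with $\theta>\frac12$.
\end{itemize}
Step 2 is the main new point. We apply It\^o's formula to a Gaussian expectation with frozen coefficient and iterate, in the spirit of Talay and Tubaro \cite{tt}, within a class of functionals that is stable under this operation. Pathwise expansions of higher order appear in \cite{hp} for the white noise equation, and in \cite{lt} for weighted variations of fractional Brownian motion.

\medskip

To state the results we fix the following assumptions and notation.

{\bf (i)} The drift $b$ is Lipschitz. The function $\sigma$ is smooth and its derivatives of order at least one are bounded. The initial condition is deterministic, bounded and $2H$-H\"older continuous.

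{\bf (ii)} We fix $T>0$ and $x\in\R^d$, and we write $u_t=u(t,x)$ and $\delta_i=u_{i/n}-u_{(i-1)/n}$.

{\bf (iii)} The space $\cP(\R^m)$ consists of the smooth functions which, together with all their derivatives, have polynomial growth.

{\bf (iv)} For $L\geq1$ and $f:\R\times\R^L\to\R$, the statistic under study is
\[
V^n_t(f)=\frac1n\sum_{i=L}^{\lfloor nt\rfloor}f\big(u_{i/n},n^H\delta_i,\ldots,n^H\delta_{i-L+1}\big).
\]

{\bf (v)} The sequence $(N_i)_{i\in\mathbb Z}$ is centred Gaussian, with $\E[N_iN_{i+k}]=v\varrho(k)$ and
\[
\varrho(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big).
\]
The constant $v$ is defined in \eqref{defv}. It equals $\sqrt{2/\pi}$ in the case (W).

{\bf (vi)} With $\mathbf N_i=(N_i,\ldots,N_{i-L+1})$, we set
\[
\mu_0(a)=\E f(a,\sigma(a)\mathbf N_0),\qquad
S(a)^2=\sum_{k\in\mathbb Z}{\rm Cov}\big(f(a,\sigma(a)\mathbf N_0),f(a,\sigma(a)\mathbf N_k)\big).
\]

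\begin{definition}\label{adm}
The function $f$ is \emph{admissible} if either
\begin{itemize}
\item[(a)] $f\in\cP(\R^{1+L})$, or
\item[(b)] $L=1$ and $f(a,w)=\chi(a)|w|^p$, where $p>0$ and $\chi$ is smooth with compact support in $\{\sigma\neq0\}$.
\end{itemize}
\end{definition}

In the two main theorems, $W$ is a standard Brownian motion independent of $\xi$, and stable convergence takes place in the Skorohod space $\mathcal D([0,T])$.

\begin{theorem}[General noise]\label{main1}
Assume {\rm (W)} or {\rm (R)}, and let $f$ be admissible. There exist functions $\mu_k\in\cP(\R)$, $1\leq k\leq\frac1{2H}$, depending only on $f$, $\sigma$ and $\Lambda$, such that, stably,
\[
\sqrt n\Big(V^n_\cdot(f)-\sum_{0\leq k\leq\frac1{2H}}n^{-kH}\int_0^\cdot\mu_k(u_s)\,ds\Big)
\underset{n\to\infty}{\longrightarrow}\int_0^\cdot S(u_s)\,dW_s .
\]
If $f(a,-w)=f(a,w)$ for all $(a,w)$, then $\mu_k=0$ for odd $k$.
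\end{theorem}

For $\alpha<1$ and even $f$ no correction remains, in agreement with \cite{chong2}. For white noise exactly one remains, and it has the size of the fluctuations.

\begin{theorem}[Space-time white noise]\label{main2}
Assume {\rm (W)} and let $p>0$. If $p$ is not an even integer, we work on the event $\{\sigma(u_s)\neq0\text{ for all }s\leq T\}$. Set $m_p=\E|N_0|^p$ and $c_p^2=\sum_{k\in\mathbb Z}{\rm Cov}(|N_0|^p,|N_k|^p)$. Then, stably,
\begin{multline*}
\sqrt n\Big(n^{\frac p4-1}\sum_{i=1}^{\lfloor n\cdot\rfloor}|\delta_i|^p-m_p\int_0^\cdot|\sigma(u_s)|^pds\Big)\\
\underset{n\to\infty}{\longrightarrow}\int_0^\cdot\beta_p(u_s)\,ds+c_p\int_0^\cdot|\sigma(u_s)|^p\,dW_s,
\end{multline*}
where
\[
\beta_p=\frac{p(p-2)m_p}{v^2}\,|\sigma|^p\Big\{Q_1\,\sigma\sigma''+\Big(Q_2+\frac{(p-4)J^2}{2v}\Big)(\sigma')^2\Big\},
\qquad J=\frac{\pi-3}{6\pi},
\]
and $Q_1>0$ and $Q_2$ are the universal constants given in \eqref{constants}.
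\end{theorem}

Thus the quadratic variation has no asymptotic bias, whatever $\sigma$ is. Every other power has one in general, since $\beta_p\neq0$ wherever $\sigma'=0$ and $\sigma\sigma''\neq0$. The event in the theorem has probability one if $\sigma$ does not vanish. By \cite{mueller}, the same is true if $\sigma(u)=u$, $b=0$ and the initial condition is positive. We do not treat non-smooth powers at the zeros of $\sigma$, and we have not tried to weaken the smoothness of $\sigma$.

Section 2 introduces the tools and states the expansion of Step 2. In Section 3 we compute the corrections in several examples and give the application to Riemann sums. Section 4 contains the proofs of the expansion and of the two theorems.

\section{Preliminaries}

\subsection{Notation}
We take $\xi$ to be defined on $\R\times\R^d$. Its natural filtration is $(\cF_t)$, the conditional expectation given $\cF_t$ is $\E_t$, and $\|\cdot\|_k$ is the norm of $L^k(\Omega)$. For $z=(s_z,y_z)\in\R\times\R^d$ we put $|z|=|s_z|+|y_z|^2$. Let
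\[
(\varphi,\psi)_\Lambda=\iint\varphi(y)\psi(y')\Lambda(y-y')\,dy\,dy',
\]
with norm $\|\cdot\|_\Lambda$. The heat kernel is $G_s(y)=(2\pi s)^{-d/2}e^{-|y|^2/2s}$, with $G_s=0$ for $s\leq0$, and $G^z(s,y)=G_{s_z-s}(y_z-y)$. We have $\|G_s\|_\Lambda^2=cs^{2H-1}$ and, for every $\nu$,
\begin{equation}\label{heat}
\sqrt s\,|\nabla G_s|+s|\partial_sG_s|+s|\nabla^2G_s|+(1+|y|/\sqrt s)^\nu G_s\leq C_\nu G_{2s}.
\end{equation}
Finally, we set
\begin{equation}\label{defv}
g=G^{(0,0)}-G^{(-1,0)},\qquad v=\int_{-\infty}^0\|g(s,\cdot)\|_\Lambda^2\,ds .
\end{equation}

\subsection{Reminders on the equation}
By \cite{walsh,dalang}, equation \eqref{she} has a unique mild solution, and $\sup_{t\leq T,y}\|u(t,y)\|_k<\infty$ for all $k$. As $\Lambda\geq0$, the inequalities of Burkholder and Minkowski give, for deterministic $\varphi$, predictable $Y$ and $k\geq2$,
\begin{equation}\label{bdg}
\Big\|\iint\varphi Y\,\xi(ds,dy)\Big\|_k^2\leq C_k\int\big\|\,|\varphi(s,\cdot)|\,\|Y(s,\cdot)\|_k\big\|_\Lambda^2\,ds .
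\end{equation}

\begin{lemma}\label{kernel}
Let $z\neq z'$ with $s_z\geq s_{z'}$, let $\ell=|z-z'|$, and let $\varphi=\ell^{-H}|G^z-G^{z'}|$. Then
\[
\int_\R\|\varphi(s,\cdot)\|_\Lambda^2\,ds\leq C,\qquad
\int_{s_z-T}^{s_z}\!\int\varphi\,dy\,ds\leq C_T\big(\ell^{1-H}+\ell^{\frac12-H}\big).
\]
Consequently, for $z,z'\in[0,T]\times\R^d$ and all $k$,
\begin{equation}\label{holder}
\|u(z)-u(z')\|_k\leq C_k|z-z'|^H .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=s_z-s$. For $\tau\leq2\ell$ we use $\varphi\leq\ell^{-H}(G^z+G^{z'})$. For $\tau>2\ell$, the mean value theorem and \eqref{heat} give $\varphi(s,y)\leq C\ell^{\frac12-H}\tau^{-\frac12}G_{4\tau}(y-y_z)$. Integrating these bounds proves the first two claims, because $H<\frac12$. For $\ell\leq1$, \eqref{holder} then follows from the mild equation and \eqref{bdg}. For $\ell>1$ it follows from the moment bound.
\end{proof}

We always use the continuous version of $u$.

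\subsection{Stable convergence}
The following is a special case of \cite[Theorem IX.7.28]{js}. Here and below, $E_j=\E_{j/n}$.

\begin{proposition}\label{jacod}
Let $\zeta^n_j$ be $\cF_{j/n}$-measurable with $E_{j-1}\zeta_j^n=0$, and let $A$ be a continuous adapted process. Assume that for every $t$ and every bounded martingale $Y$, in probability,
\begin{gather*}
\sum_{j\leq nt}E_{j-1}(\zeta^n_j)^2\to\int_0^tA_s^2\,ds,\qquad\sum_{j\leq nt}\E(\zeta_j^n)^4\to0,\\
\sum_{j\leq nt}E_{j-1}\big[\zeta^n_j(Y_{j/n}-Y_{(j-1)/n})\big]\to0 .
\end{gather*}
Then $\sum_{j\leq n\cdot}\zeta^n_j$ converges stably to $\int_0^\cdot A_s\,dW_s$.
\end{proposition}

\subsection{Local functionals}\label{local}
For $0<r\leq t\leq T$ we set
\[
\eps=r^H,\qquad U(s,y)=U_{t,r}(s,y)=u(t+rs,x+\sqrt r\,y),\quad -t/r\leq s\leq0 .
\]
By scaling, there is a noise $\tx$ with the law of $\xi$ such that
\begin{equation}\label{scaled}
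\partial_sU=\tfrac12\Delta U+r\,b(U)+\eps\,\sigma(U)\,\tx .
\end{equation}

\begin{definition}
A \emph{probe} is a finite signed measure $\lambda$ on the pairs $z\neq z'$ of points of $[-1,0]\times\R^d$, such that all the moments $\int(1+|y_z|+|y_{z'}|)^kd|\lambda|$ are finite. It acts on functions by
\[
\lambda[\varphi]=\int\frac{\varphi(z)-\varphi(z')}{|z-z'|^H}\,\lambda(dz,dz').
\]
It is \emph{symmetric} if it is invariant under $(y_z,y_{z'})\mapsto(-y_z,-y_{z'})$.

A \emph{template} $\ff=(F,\lambda_1,\ldots,\lambda_m)$ consists of a function $F\in\cP(\R^{1+m})$ and $m$ probes. It is symmetric if all its probes are. Its value at time $t$ and scale $r$ is
\[
\ff_{t,r}=F\big(u_t,\eps^{-1}\lambda_1[U_{t,r}],\ldots,\eps^{-1}\lambda_m[U_{t,r}]\big).
\]
\end{definition}

We need estimates that are uniform over families. Let $\omega$ be a parameter, equipped with a \emph{gauge} $\langle\omega\rangle\geq1$. A measurable family of functions $F^\omega$ on a fixed Euclidean space is \emph{tame} if each derivative satisfies a bound $|\partial^\beta F^\omega(w)|\leq C(\langle\omega\rangle+|w|)^\nu$. A measurable family of probes is tame if each moment is at most $C\langle\omega\rangle^\nu$. In both cases $C$ and $\nu$ may depend on the order, but not on $\omega$. A family of templates is tame if its functions and its probes are.

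We write $A\lesssim B$ if $A\leq C\langle\omega\rangle^\nu B$, with $C$ and $\nu$ independent of $\omega$ and of all times and scales. For instance, \eqref{holder} gives $\|\eps^{-1}\lambda[U]\|_k\lesssim1$ for tame probes.

\begin{proposition}[Conditional expansion]\label{key}
Consider a tame family of templates $\ff$. Assume that $0<\theta<\frac12-H$, or that the templates are symmetric and $0<\theta<\min(1-H,\frac12+H)$. There are tame families of functions $\mu_k^\ff$, $0\leq k<\theta/H$, such that
\begin{equation}\label{keyest}
\Big\|\E_{t-h}\Big[\ff_{t,r}-\sum_{kH<\theta}r^{kH}\mu_k^\ff(u_t)\Big]\Big\|_2\lesssim\Big(\frac rh\Big)^\theta,\qquad0<r\leq h\leq t\leq T.
\end{equation}
These functions do not depend on $b$, $T$, $x$ or the initial condition.
\end{proposition}

The proof is given in Section \ref{proofkey}. Outside that proof, we fix
\[
\tfrac12<\theta<\min\big(1-H,\tfrac12+H\big)
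\]
so close to $\frac12$ that $kH<\theta$ is equivalent to $kH\leq\frac12$ for integers $k$.

If $f\in\cP(\R^{1+L})$, the $i$th summand of $V^n(f)$ is $\ff_{i/n,L/n}$ for a symmetric template. Indeed, take $F=f$ and let $\lambda_j$ be the unit mass at the pair $((-\frac{j-1}L,0),(-\frac jL,0))$. We define $\mu_k=L^{kH}\mu_k^\ff$. Formula \eqref{Phi} below shows that $\mu_0$ is the function introduced in {\bf (vi)}.

\section{Examples}

We first explain how to compute the functions $\mu_k$. We then apply the method to white noise, to the quadratic variation and to Riemann sums. The two corollaries of this section use the main theorems. The other statements use only Proposition \ref{key}.

\subsection{Computation of the corrections}\label{compute}
Take $b=0$, a constant initial condition $a$, and $t=h=rK$ with $K\geq1$. Then $U$ solves \eqref{scaled} on $[-K,0]$ and starts from $a$. Define formal series $a+\sum_{j\geq1}\eps^jU_j$ and $\sum_{j\geq0}\eps^j\Sigma_j$ by requiring that the second is the image of the first under $\sigma$, and that
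\[
U_{j+1}(z)=\int_{-K}^0\!\int G^z\,\Sigma_j\,\tx(ds,dy).
\]
Given a symmetric template, substitute the first series for $U$ in
\begin{equation}\label{formal}
\E\Big[\ff_{t,r}-\sum_{kH<\theta}\eps^k\mu_k^\ff(U(0,0))\Big],
\end{equation}
and call $C_j(K)$ the coefficient of $\eps^j$. For $jH<\theta$, the only term of $C_j(K)$ that contains $\mu_j^\ff$ is $-\mu_j^\ff(a)$. The first point of the next lemma therefore determines the corrections recursively.

Let $X(z)=\int_{-K}^0\int G^z\,\tx$ and $N^K=\int_{-K}^0\int g\,\tx$. The variance of $N^K$ is $v-O(K^{2H-2})$. For a multiple Wiener--It\^o integral $I_j(\varphi)$ of the noise on $[-K,0]$, Gaussian integration by parts reads
\begin{equation}\label{ibp}
\E[\psi(N^K)I_j(\varphi)]=\E[\psi^{(j)}(N^K)]\,\langle\varphi,g^{\otimes j}\rangle .
\end{equation}

\begin{lemma}\label{ident}
\begin{enumerate}
\item If $jH<\theta$, then $C_j(K)\to0$ as $K\to\infty$.
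\item If $F(a,\cdot)$ is even for all $a$, then $\mu_k^\ff=0$ for odd $k$.
\item Let $L=1$. There are finitely many $p_{kij}\in\cP(\R)$ such that, for all $f\in\cP(\R^2)$,
\begin{equation}\label{structure}
\mu_k(a)=\sum_{i,j}p_{kij}(a)\,\E\big[(\partial_a^i\partial_w^jf)(a,\sigma(a)N_0)\big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta=\eps K^H\leq1$. By \eqref{bdg} and Lemma \ref{kernel}, integration against $G^z\tx$ on $[-K,0]$ multiplies uniform moment bounds by $CK^H$, and by $C$ if a probe is applied afterwards. By induction, $U_j$ and $\Sigma_j$ are $O(K^{jH})$ in every $L^k$. For the same reason $U$, $\sigma(U)$ and $\eps^{-1}\lambda[U]$ differ by $O(\zeta^\nu)$ from their series truncated before $\eps^\nu$. Hence \eqref{formal} equals $\sum_{j<\nu}C_j(K)K^{-jH}\zeta^j+O(\zeta^\nu)$.

By \eqref{keyest}, this polynomial in $\zeta$ is $O(K^{-\theta})$ on $(0,K^{-\theta/\nu}]$. All norms on the polynomials of degree less than $\nu$ are equivalent, so $C_j(K)=O(K^{jH-\theta+j\theta/\nu})$. It remains to take $\nu$ large.

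(2) Changing $\tx$ into $-\tx$ multiplies $U_j$ by $(-1)^j$. The formal series of $\E\ff_{t,r}$ and of $\E\mu^\ff_k(U(0,0))$ are therefore even in $\eps$. The claim follows from (1) by induction on $k$.

(3) Fix $a$ and denote the expectation in \eqref{structure} by $\ell_{ij}(f)$. By \eqref{ibp}, the coefficient of $\eps^k$ in $\E\ff_{t,r}$ is a combination of the quantities $\E[(\partial_a^i\partial_w^jf)(a,\sigma(a)N^K)]$, with bounded indices and coefficients $O(K^{kH})$. Replacing $N^K$ by $N_0$ costs $O(K^{kH+2H-2})=o(1)$. By induction, the derivatives at $a$ of the lower corrections are also combinations of the $\ell_{ij}(f)$, since $\frac d{da}\ell_{ij}=\ell_{i+1,j}+v\sigma\sigma'\ell_{i,j+2}$.

By (1), the map $f\mapsto\mu_k(a)$ is thus a pointwise limit of elements of the span of finitely many $\ell_{ij}$, and so it lies in that span. Testing it on monomials gives a triangular system for the $p_{kij}$, with diagonal entries $i!j!$ and with all data in $\cP(\R)$.
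\end{proof}

When $\sigma(a)\neq0$, the derivatives in $w$ in \eqref{structure} can be moved onto the Gaussian density. We use the resulting formula to define $\mu_k$ in case (b) of Definition \ref{adm}. These functions are smooth and compactly supported. By approximation, the odd ones vanish.

\subsection{Space-time white noise}
Assume (W). With $\mathcal N$ a standard normal variable, let
\[
\Gamma(s,y)=\E\big|y+\sqrt{|s|}\,\mathcal N\big|,\qquad\gamma(s,y)=\tfrac12\big(\Gamma(s+1,y)-\Gamma(s,y)\big).
\]
All the following integrals are over $(-\infty,0)\times\R$:
\begin{equation}\label{constants}
\begin{gathered}
J=\int g^2\gamma,\qquad Q_1=\frac12\int g^2\gamma^2,\qquad Q_2=Q_1+2A-\frac D4,\\
A=\iint g(z)^2G^z(z')g(z')\gamma(z')\,dz\,dz',\\
D=\iint g(z)^2g(z')^2\,\Gamma(z-z')\,dz\,dz'.
\end{gathered}
\end{equation}
They converge absolutely. Indeed, $\gamma$ is bounded and $\int g^2(1+|z|)\,dz<\infty$. Moreover $\sup_z\int G^z|g|<\infty$, because $s\mapsto\|g(s,\cdot)\|_{L^2}$ belongs to $L^1\cap L^2$.

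\begin{proposition}\label{white}
We have $J=\frac{\pi-3}{6\pi}$. For $f\in\cP(\R^2)$,
\begin{equation}\label{mu1}
\mu_1=\tfrac v2\,\sigma^2\,\E[\partial_a\partial_wf(\cdot,\sigma N_0)]+J\sigma^3\sigma'\,\E[\partial_w^3f(\cdot,\sigma N_0)].
\end{equation}
If $f$ depends only on $w$, and $f_j=\sigma^j\,\E f^{(j)}(\sigma N_0)$, then
\begin{equation}\label{mu2}
\mu_2=\big(Q_1\sigma\sigma''+Q_2(\sigma')^2\big)f_4+\tfrac12J^2(\sigma')^2f_6 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{\underline{Step 1: Covariances}.}
Since $\partial_s\Gamma=G_s$ for $s>0$, the covariance of $X$ is
\[
R(z,z')=\tfrac12\Gamma(s_z+s_{z'}+2K,y_z-y_{z'})-\tfrac12\Gamma(z-z').
\]
Put $R_0=R(0,0)=O(\sqrt K)$. As $K\to\infty$, the difference $R(z,z')-R_0$ tends to $-\frac12\Gamma(z-z')$, and it is bounded by $C(|z|+|z'|)^{1/2}$. The function $\gamma_K(z)=\E[N^KX(z)]$ tends boundedly to $\gamma$. Let $J_K$, $Q_K$, $A_K$ be defined as $J$, $Q_1$, $A$, with $\gamma_K$ in place of $\gamma$ and with times restricted to $[-K,0]$. They converge to $J$, $Q_1$, $A$ by dominated convergence.

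\textit{\underline{Step 2: Expansion}.}
We evaluate $\sigma$ and its derivatives at $a$, and all integrals are over $[-K,0]\times\R$. The series of the normalized increment is
\[
\sigma N^K+\eps\,\sigma\sigma'Z_2+\eps^2\big(\sigma(\sigma')^2Z_3+\tfrac12\sigma^2\sigma''Z_3'\big)+\cdots,
\]
where $Z_2=\int gX\,\tx$, $Z_3=\int g(z)\big(\int G^zX\,\tx\big)\tx(dz)$ and $Z_3'=\int gX^2\,\tx$. Also $U(0,0)=a+\eps\sigma X(0,0)+\cdots$. Formula \eqref{mu1} follows from \eqref{ibp}, from $\gamma(0,0)=v/2$ and from Lemma \ref{ident}.

Now let $f=f(w)$, and define $f_j^K$ as $f_j$ with $N^K$ in place of $N_0$. Put $\bar R=\int g(z)^2R(z,z)\,dz$. By \eqref{ibp},
\[
\sigma\E[f'(\sigma N^K)Z_3]=A_Kf_4^K,\qquad\sigma\E[f'(\sigma N^K)Z_3']=2Q_Kf_4^K+\bar Rf_2^K .
\]
Write $Z_2=I_2(\varphi)$ with $\varphi$ symmetric. Then $Z_2^2=I_4(\varphi\otimes\varphi)+4I_2(\varphi\otimes_1\varphi)+\bar R$ and $2\varphi\otimes_1g=g\gamma_K+\int g(z)^2G^z\,dz$. Therefore
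\[
\sigma^2\E[f''(\sigma N^K)Z_2^2]=J_K^2f_6^K+\Big(2Q_K+2A_K+\iint g(z)^2g(z')^2R(z,z')\Big)f_4^K+\bar Rf_2^K .
\]
The coefficient of $\eps^2$ in $\E\ff_{t,r}$ is the sum of these three expectations, with respective factors $(\sigma')^2$, $\frac12\sigma\sigma''$ and $\frac12(\sigma')^2$. The coefficient of $\eps^2$ in $\E\mu_0(U(0,0))$ is
\[
\tfrac12\sigma^2\mu_0''R_0=\tfrac12\big\{v\big((\sigma')^2+\sigma\sigma''\big)f_2+v^2(\sigma')^2f_4\big\}R_0 .
\]
In the difference, the multiples of $R_0$ cancel up to $O(K^{-3/2}R_0)$. Step 1 and Lemma \ref{ident} now give \eqref{mu2}.

\textit{\underline{Step 3: The value of $J$}.}
For positive $s_1,s_2,s_3$ we have
\[
\int G_{s_1}G_{s_2}\,\Gamma(s_3,\cdot)\,dy=\frac{\sqrt{s_1s_2+s_2s_3+s_3s_1}}{\pi(s_1+s_2)} .
\]
The times $s\in(-1,0)$ thus contribute to $2\pi J$ the amount
\[
\frac12\int_0^1\big(\sqrt{2/\tau-1}-\sqrt3\big)d\tau=\frac12+\frac\pi4-\frac{\sqrt3}2 .
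\]
For $s<-1$, put $\tau=2|s|-1$ and $P_\pm=\sqrt{3\tau^2\pm2\tau-1}$. The contribution is
\begin{align*}
&\frac12\int_1^\infty\Big(\frac{3\tau-1}{2P_+}+\frac{P_+}\tau-\frac{3\tau+1}{2P_-}-\frac{P_-}\tau\Big)d\tau\\
&\quad=\frac12\int_1^\infty\Big(\frac32(P_+-P_-)'+\frac1{\tau P_-}-\frac1{\tau P_+}\Big)d\tau
=\frac12\Big(\sqrt3-3+\frac\pi3-\frac\pi6\Big).
\end{align*}
The sum of the two contributions is $\frac\pi3-1$.
\end{proof}

\subsection{Quadratic variation}
For white noise, Theorem \ref{main2} yields confidence intervals for $\int_0^T\sigma(u_s)^2ds$ that require no knowledge of $\sigma$ or $b$.

\begin{corollary}
Assume {\rm (W)} and $\sigma(u_0)\neq0$. Then
\[
\frac{\sum_{i\leq nT}\delta_i^2-\sqrt{2n/\pi}\int_0^T\sigma(u_s)^2ds}{\big(\frac23\sum_{k\in\mathbb Z}\varrho(k)^2\,\sum_{i\leq nT}\delta_i^4\big)^{1/2}}
\]
converges in law to a standard normal variable.
\end{corollary}

\begin{proof}
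Apply Theorem \ref{main2} with $p=2$, for which $\beta_2=0$ and $c_2^2=2v^2\sum_k\varrho(k)^2$. With $p=4$ it gives $\sum_i\delta_i^4\to3v^2\int_0^T\sigma(u_s)^4ds>0$ in probability. Stable convergence allows us to take the quotient.
\end{proof}

For Riesz noise, even the quadratic variation needs a correction as soon as $\alpha\geq1$.

\begin{proposition}
Assume {\rm (R)} with $1\leq\alpha<2$, and let $f(a,w)=w^2$. Then $\mu_2=-c\,(\sigma\sigma')^2$, where $c>0$ depends only on $\alpha$ and $d$.
\end{proposition}

\begin{proof}
Let $R(s)=\E X(s,y)^2=c_1(s+K)^{2H}$. By the It\^o isometry, the coefficient of $\eps^2$ in $\E\ff_{t,r}$ is
\[
\int_{-K}^0\!\iint g(s,y)g(s,y')\Lambda(y-y')\big\{\sigma^3\sigma''R(s)+(\sigma\sigma')^2\E[X(s,y)X(s,y')]\big\}\,dy\,dy'\,ds .
\]
The coefficient in $\E\mu_0(U(0,0))$ is $v\{\sigma^3\sigma''+(\sigma\sigma')^2\}R(0)$. We have $\|g(s,\cdot)\|^2_\Lambda=O(|s|^{2H-3})$ at infinity and $|R(s)-R(0)|\leq C|s|K^{2H-1}$, so
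\[
\int_{-K}^0\|g(s,\cdot)\|_\Lambda^2R(s)\,ds-vR(0)\longrightarrow0 .
\]
By scaling, $\E(X(s,y)-X(s,y'))^2$ increases to $c_2|y-y'|^{2-\alpha}$ with $c_2>0$. Lemma \ref{ident} gives the formula, with
\[
c=\frac{c_2}2\int_{-\infty}^0\iint g(s,y)g(s,y')|y-y'|^{2-2\alpha}\,dy\,dy'\,ds .
\]
For $\alpha=1$ the triple integral equals $1$. For $\alpha>1$ it is positive, because $0<2\alpha-2<d$ and Riesz kernels are strictly positive definite.
\end{proof}

\subsection{Trapezoidal Riemann sums}
For additive white noise, trapezoidal sums obey the ordinary chain rule, see \cite{bs}. Multiplicative noise produces an additional term.

\begin{corollary}
Assume {\rm (W)} and let $\varphi\in\cP(\R)$. Uniformly in $t\leq T$ in probability,
\begin{multline*}
\sum_{i=1}^{\lfloor nt\rfloor}\frac{\varphi'(u_{(i-1)/n})+\varphi'(u_{i/n})}2\,\delta_i\\
\underset{n\to\infty}{\longrightarrow}\varphi(u_t)-\varphi(u_0)+\frac{\pi-3}{12\pi}\int_0^t(\varphi'''\sigma^3\sigma')(u_s)\,ds .
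\end{multline*}
\end{corollary}

\begin{proof}
By Taylor's formula and \eqref{holder}, the sum equals
\[
\varphi(u_{\lfloor nt\rfloor/n})-\varphi(u_0)+\tfrac1{12}n^{1/4}V^n_t\big(\varphi'''(a)w^3\big)-\tfrac1{24}V_t^n\big(\varphi^{(4)}(a)w^4\big),
\]
up to an error whose supremum is $O(n^{-1/4})$ in $L^1$. For the cubic function, $\mu_0=0$, and \eqref{mu1} gives $\mu_1=\frac32v^2\sigma^4\varphi^{(4)}+6J\sigma^3\sigma'\varphi'''$. For the quartic function, $\mu_0=3v^2\sigma^4\varphi^{(4)}$. When we apply Theorem \ref{main1}, the terms containing $\varphi^{(4)}$ cancel.
\end{proof}

The choice $\varphi(a)=a^3$ shows that $\sum_{i\leq nt}\delta_i^3\to(1-\frac3\pi)\int_0^t(\sigma^3\sigma')(u_s)\,ds$. The factor $\pi-3$ is familiar from the short-time third cumulant of the KPZ equation, see \cite{kld}.

\section{Proofs of the main theorems and other results}

\subsection{Miscellaneous}
In this subsection and the next we consider a tame family of templates. We put $\kappa=1-H$ if they are symmetric, and $\kappa=\frac12-H$ otherwise. For $s<0$ we write
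\[
\rho=|s|\vee1,\qquad q=\rho^{-\kappa},\qquad\eta=(r\rho)^H,\qquad\langle y\rangle=1+|y|/\sqrt\rho .
\]
The kernel of a probe $\lambda$ is $g_\lambda(s,y)=\lambda[z\mapsto G^z(s,y)]$. It is even in $y$ when $\lambda$ is symmetric.

\begin{lemma}\label{probe1}
For every $\nu$,
\[
\int_{-2}^0\Big(\big\|\langle\cdot\rangle^\nu|g_\lambda(s,\cdot)|\big\|^2_\Lambda+\|g_\lambda(s,\cdot)\|_{L^1}\Big)ds\lesssim1,
\]
and, for $s\leq-2$,
\[
\big\|\langle\cdot\rangle^\nu|g_\lambda(s,\cdot)|\big\|_\Lambda\lesssim q\rho^{-1/2},\qquad
\big\|\langle\cdot\rangle^\nu g_\lambda(s,\cdot)\big\|_{L^1}\lesssim q\rho^{-H}.
\]
\end{lemma}

\begin{proof}
By \eqref{heat}, a Gaussian density centred at $y_0$ with variance $O(\rho)$ absorbs the weight $\langle y\rangle^\nu$, at the cost of doubling its variance and of a factor $C(1+|y_0|)^\nu$. The first claim then follows from the bounds in the proof of Lemma \ref{kernel} and Minkowski's inequality.

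Let $s\leq-2$ and $\ell=|z-z'|$. The difference $(G^z-G^{z'})(s,y)$ is an average of
\[
(s_z-s_{z'})\,\partial_\tau G_\tau(y_0-y)+(y_z-y_{z'})\cdot\nabla G_\tau(y_0-y),
\]
with $\tau\in[\rho/2,\rho]$ and $y_0$ between $y_z$ and $y_{z'}$. After division by $\ell^H$, the two terms are at most $C\ell^{1-H}\rho^{-1}G_{2\rho}(y_0-y)$ and $C\ell^{\frac12-H}\rho^{-\frac12}G_{2\rho}(y_0-y)$.

If $\lambda$ is symmetric, we may replace the gradient by $\frac12\{\nabla G_\tau(y_0-y)-\nabla G_\tau(-y_0-y)\}$. A second use of the mean value theorem then gains a factor $|y_0|\rho^{-1/2}$.

In both cases $|g_\lambda(s,\cdot)|$ is bounded by $\rho^{-\kappa-H}\int G_{2\rho}(y_0-\cdot)\,\mathfrak m(dy_0)$, for a positive measure $\mathfrak m$ whose moments are all $\lesssim1$. This gives the last two claims.
\end{proof}

Let $T_sU$ be the field obtained by switching off the noise and the drift after time $s$. Thus $T_sU(z)=U(z)$ if $s_z\leq s$, and $T_sU(z)=\int G^z(s,y)U(s,y)\,dy$ otherwise. Set
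\[
a_s=T_sU(0,0),\qquad M^\lambda_s=\eps^{-1}\lambda[T_sU].
\]
Then $a_0=u_t$ and $M^\lambda_0=\eps^{-1}\lambda[U]$. The mild equation and the stochastic Fubini theorem, which applies by Lemma \ref{kernel}, show that these processes are continuous semimartingales with
\begin{equation}\label{sde}
\begin{aligned}
da_s&=\int G_{|s|}(y)\big\{\eps\,\sigma(U)\,\tx(ds,dy)+r\,b(U)\,ds\,dy\big\},\\
dM^\lambda_s&=\int g_\lambda(s,y)\big\{\sigma(U)\,\tx(ds,dy)+r^{1-H}b(U)\,ds\,dy\big\}.
\end{aligned}
\end{equation}
The next lemma is the reason why the class of templates is stable under It\^o's formula.

\begin{lemma}\label{probe2}
Each of the variables
\[
M^\lambda_s/q,\qquad w_*=\eta^{-1}(a_s-u_t),\qquad w_y=\eta^{-1}(U(s,y)-u_t)
\]
equals $\eta^{-1}\lambda'[U_{t,r\rho}]$ for a probe $\lambda'$ that does not depend on $r$ or $t$. These probes are tame in $(\omega,s,y)$ for the gauge $\langle\omega\rangle\langle y\rangle$. The probes of $w_*$ and of $w_y+w_{-y}$ are symmetric, and so is that of $M_s^\lambda/q$ if $\lambda$ is symmetric.
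\end{lemma}

\begin{proof}
Let $\mathfrak m$ be a signed measure on pairs of points of $[-\rho,0]\times\R^d$. Then $\eta^{-1}\int(U(z)-U(z'))\,d\mathfrak m$ has the required form, with $\lambda'$ the image of $(|z-z'|/\rho)^H\mathfrak m$ under the parabolic dilation by $1/\rho$. It therefore suffices to represent each variable in this way and to bound
\begin{equation}\label{mom}
\int\big(|z-z'|/\rho\big)^H\big(\langle y_z\rangle+\langle y_{z'}\rangle\big)^k\,d|\mathfrak m| .
\end{equation}
This is immediate for $w_y$, and for $w_*=\int G_{|s|}(y)w_y\,dy$.

If $s\leq-2$, then $\int g_\lambda(s,y)\,dy=0$, so that
\[
M_s^\lambda/q=\eta^{-1}\int q^{-1}\rho^Hg_\lambda(s,y)\big(U(s,y)-U(s,0)\big)\,dy .
\]
In this case \eqref{mom} is bounded by Lemma \ref{probe1}.

If $s>-2$, then $\rho$ and $q$ are of order one. Let $B$ be an auxiliary Brownian motion in $\R^d$ and put $\hat z=(s_z\wedge s,\,y_z+B_{(s_z-s)^+})$. Then $T_sU(z)$ is the average of $U(\hat z)$ over $B$. Use the same $B$ for $z$ and $z'$, and let $\mathfrak m$ be the image of $q^{-1}\rho^H|z-z'|^{-H}\lambda\otimes{\rm Law}(B)$ under $(z,z',B)\mapsto(\hat z,\hat z')$. All moments of $|\hat z-\hat z'|/|z-z'|$ are bounded, and this controls \eqref{mom}.

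The statements on symmetry can be read from these formulas.
\end{proof}

\subsection{Proof of the conditional expansion}\label{proofkey}
We prove Proposition \ref{key} by induction on $\bar k=\lceil\theta/H\rceil\geq1$, for all tame families at once. When $\bar k=1$, the sums over $1\leq i<\bar k$ below are empty and no induction hypothesis is used. Note that $\theta<\kappa$. We write $K=h/r$, $g_j=g_{\lambda_j}$ and $M=(M^{\lambda_1},\ldots,M^{\lambda_m})$. The symbol $\partial_0$ denotes the derivative in the first variable $a$.

\medskip\noindent\textit{\underline{Step 1: Freezing the coefficient}.}
For $-\infty\leq s\leq0$, let $\mathcal N(s)$ be a centred Gaussian vector with covariances $\int_s^0(g_j(s',\cdot),g_l(s',\cdot))_\Lambda\,ds'$. Define
\begin{equation}\label{Phi}
\Phi(s,a,w)=\E F\big(a,w+\sigma(a)\mathcal N(s)\big),\qquad\mu_0^\ff(a)=\Phi(-\infty,a,0).
\end{equation}
The functions $\Phi(s,\cdot)$ are tame, uniformly in $s$. They are absolutely continuous in $s$, with
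\begin{equation}\label{backward}
\partial_s\Phi=-\frac12\sigma(a)^2\sum_{j,l=1}^m\big(g_j(s,\cdot),g_l(s,\cdot)\big)_\Lambda\,\partial_j\partial_l\Phi .
\end{equation}
The functions
\[
F^s(a,w)=q^{-1}\big\{\Phi(s,a,qw)-\mu_0^\ff(a)\big\}
\]
are also tame, uniformly in $s$. Indeed, $q^{-1}\{\Phi(s,a,qw)-\Phi(s,a,0)\}$ is tame by Taylor's formula. By \eqref{backward} and Lemma \ref{probe1}, the remaining difference $\Phi(s,a,0)-\mu^\ff_0(a)$ is $q^2$ times a tame function.

\medskip\noindent\textit{\underline{Step 2: It\^o's formula}.}
Consider, for $-K\leq s\leq0$, the process
\[
\Theta_s=\Phi(s,a_s,M_s)-\mu_0^\ff(a_s)=qF^s(a_s,M_s/q).
\]
Its final value is $\Theta_0=\ff_{t,r}-\mu_0^\ff(u_t)$. By Lemma \ref{probe2} and \eqref{holder}, all moments of $M_s/q$ are $\lesssim1$. Hence
\begin{equation}\label{initial}
\|\Theta_{-K}\|_2\lesssim K^{-\kappa}.
\end{equation}
We apply It\^o's formula, using \eqref{sde} and \eqref{backward}. The stochastic integrals are square integrable martingales, so they vanish under $\E_{t-h}$. By Lemma \ref{probe1}, the $L^2$ norm of the terms containing $b$ is
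\begin{equation}\label{bterms}
\lesssim\int_{-K}^0\Big(r^{1-H}\sum_j\|g_j(s,\cdot)\|_{L^1}+rq\Big)ds\lesssim h^{1-H}K^{-\kappa}\log(2K)\lesssim h^HK^{-\theta}.
\end{equation}

To write the other terms, put $\tilde g_0=\rho^{-H}G_{|s|}$ and $\tilde g_j=g_j(s,\cdot)/q$ for $j\geq1$. Let $e\in\{0,1,2\}$ be the number of zeros in the pair $(j,l)$. The remaining drift is $\int_{-K}^0D_s\,ds$, where
\begin{align*}
D_s&=\frac q2\sum_{j,l=0}^m\iint\tilde g_j(y)\tilde g_l(y')\Lambda(y-y')\,\Psi_{jl}\,dy\,dy',\\
\Psi_{jl}&=\eta^e\,\partial_j\partial_lF^s(a_s,M_s/q)\,\big\{\sigma(U(s,y))\sigma(U(s,y'))-\mathbf 1_{\{e=0\}}\sigma(a_s)^2\big\}.
\end{align*}
For any $\nu$, Lemma \ref{probe1} shows that the weight $\varpi(s)=q\max_{0\leq j\leq m}\|\langle\cdot\rangle^\nu|\tilde g_j|\|_\Lambda^2$ satisfies
\begin{equation}\label{weight}
\int_{-2}^0\varpi(s)\,ds\lesssim1,\qquad\varpi(s)\lesssim\rho^{-1-\kappa}\quad(s\leq-2).
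\end{equation}
Below, $\nu$ is taken as large as each estimate requires.

\medskip\noindent\textit{\underline{Step 3: Taylor expansion}.}
Substitute $a_s=u_t+\eta w_*$ and $U(s,y)=u_t+\eta w_y$. Then $\Psi_{jl}$ becomes a smooth function of $\eta$ and of $(u_t,M_s/q,w_*,w_y,w_{y'})$, and it vanishes at $\eta=0$. Taylor's formula in $\eta$ and Lemma \ref{probe2} give
\[
\Big\|\Psi_{jl}-\sum_{1\leq i<\bar k}\eta^i\,\ff^{(i)}_{t,r\rho}\Big\|_2\lesssim\langle y\rangle^\nu\langle y'\rangle^\nu\,\eta^{\bar k}.
\]
The templates $\ff^{(i)}$ depend on $(\omega,j,l,s,y,y')$, but not on $r$ or $t$. They are tame for the gauge $\langle\omega\rangle\langle y\rangle\langle y'\rangle$.

We wish to apply the induction hypothesis to $\ff^{(i)}$ with the exponent $\theta-iH>0$. This is allowed when $\theta-iH<\frac12-H$. That inequality holds in all cases, except possibly when $\ff$ is symmetric and $i=1$.

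In that case we use the explicit form of the first Taylor coefficient. It is zero for $e=2$, and it is $\partial_j\partial_lF^s(u_t,M_s/q)\,\sigma(u_t)^2$ for $e=1$. For $e=0$ it is
\[
\partial_j\partial_lF^s(u_t,M_s/q)\,(\sigma\sigma')(u_t)\,(w_y+w_{y'}-2w_*).
\]
The last expression is affine in $(w_y,w_{y'})$, and the functions $\tilde g_j$ and $\Lambda$ are even. We can therefore replace $w_y$ by $\frac12(w_y+w_{-y})$, and likewise $w_{y'}$, without changing the integral. After this change $\ff^{(1)}$ is symmetric, and the induction hypothesis applies to it as well.

\medskip\noindent\textit{\underline{Step 4: Integration over the past}.}
We use the induction hypothesis at the scale $r\rho\leq h$. Since $\eta=h^H(\rho/K)^H$, both $\eta^i(\rho/K)^{\theta-iH}$ and $\eta^{\bar k}$ are at most $Ch^H(\rho/K)^\theta$. Integrating in $(y,y')$ and collecting the powers of $\eta=\eps\rho^H$, we obtain
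\[
\Big\|\E_{t-h}\Big[D_s-\sum_{1\leq k<\bar k}\eps^k\rho^{kH}\phi_k(s,u_t)\Big]\Big\|_2\lesssim h^H\varpi(s)\,(\rho/K)^\theta,
\]
where
\[
\phi_k(s,\cdot)=\frac q2\sum_{j,l}\sum_{i=1}^k\iint\tilde g_j(y)\tilde g_l(y')\Lambda(y-y')\,\mu_{k-i}^{\ff^{(i)}}\,dy\,dy' .
\]
The functions $\phi_k(s,\cdot)$ are defined for all $s<0$. Each of their derivatives at $a$ is $\lesssim\varpi(s)(1+|a|)^\nu$. As $kH<\theta<\kappa$, \eqref{weight} shows that
\[
\mu_k^\ff=\int_{-\infty}^0\rho^{kH}\phi_k(s,\cdot)\,ds
\]
is a tame family. The times $s<-K$ contribute $\lesssim\eps^kK^{kH-\kappa}=h^{kH}K^{-\kappa}$ to the $L^2$ norm of $\eps^k\mu^\ff_k(u_t)$. Moreover $\int_{-\infty}^0\varpi(s)\rho^\theta ds\lesssim1$. Together with \eqref{bterms}, this proves
\begin{equation}\label{refined}
\Big\|\E_{t-h}\Big[\ff_{t,r}-\sum_{k<\bar k}\eps^k\mu_k^\ff(u_t)\Big]-\Theta_{-K}\Big\|_2\lesssim h^HK^{-\theta}.
\end{equation}
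With \eqref{initial}, we get \eqref{keyest}. The construction of the $\mu_k^\ff$ involved only $\ff$, $\sigma$ and $\Lambda$.\qed

\subsection{Time averages and non-smooth powers}
We need two complements to Proposition \ref{key}. The first will allow us to centre with integrals rather than Riemann sums.

\begin{lemma}\label{average}
Let $\mu\in\cP(\R)$ and $Y_{t,r}=r^{-1}\int_{t-r}^t\mu(u_s)\,ds-\mu(u_t)$. Then $\|\E_{t-h}Y_{t,r}\|_2\leq C(r/h)^\theta$ for $0<r\leq h\leq t\leq T$.
\end{lemma}

\begin{proof}
Up to an error $O(r^\theta)$ in $L^2$, Taylor's formula gives
\[
Y_{t,r}=\sum_{0<jH<\theta}\frac{r^{jH}}{j!}\int_0^1\mu^{(j)}(u_t)\Big(\frac{u_{t-r\tau}-u_t}{r^H}\Big)^jd\tau .
\]
The integrands are the values of symmetric templates, which are tame in $\tau$ with constant gauge. We apply Proposition \ref{key} with the exponents $\theta-jH$. It yields functions $\phi_k\in\cP(\R)$, independent of the initial condition and of $T$, such that
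\[
\Big\|\E_{t-h}\Big[Y_{t,r}-\sum_{0<kH<\theta}r^{kH}\phi_k(u_t)\Big]\Big\|_2\leq C(r/h)^\theta .
\]

It remains to see that $\phi_k=0$. Take a constant initial condition $a$ and $h=t$. Then take expectations and integrate over $t\in[r,T]$. Fubini's theorem gives $\int_r^T\E Y_{t,r}\,dt=O(r)$, and therefore
\[
\sum_{0<kH<\theta}r^{kH}\int_0^T\E\phi_k(u_t)\,dt=O(r^\theta),\qquad r\to0 .
\]
Each integral must vanish. Dividing by $T$ and letting $T\to0$, we get $\phi_k(a)=0$.
\end{proof}

The second complement uses the regularizing effect of the last time step, an idea that goes back at least to \cite{fp}.

\begin{lemma}\label{rough}
Let $f$ be as in Definition \ref{adm}(b). There is $\theta'\in(\frac12,\theta]$ such that, for $0<r\leq h\leq t\leq T$,
\[
\Big\|\E_{t-h}\Big[f\big(u_t,r^{-H}(u_t-u_{t-r})\big)-\sum_{kH<\theta}r^{kH}\mu_k(u_t)\Big]\Big\|_2\leq C(r/h)^{\theta'}.
\]
\end{lemma}

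\begin{proof}
We may assume that $r$ is small. Let $\psi=|\cdot|^p$. Let $\psi_\tau$ be its mollification at scale $\tau\leq1$ by an even Schwartz function with integral one and with all higher moments equal to zero. For every $\nu$ and every Schwartz function $\varphi$, Taylor's formula gives
\begin{equation}\label{moll}
\Big|\int(\psi-\psi_\tau)\varphi\Big|\leq C_\nu(\varphi)\,\tau^\nu,
\end{equation}
where $C_\nu$ is a Schwartz seminorm. By \eqref{structure}, the corrections of $f_\tau(a,w)=\chi(a)\psi_\tau(w)$ thus differ from those of $f$ by $O(\tau^\nu)$, uniformly in $a$.

\medskip\noindent\textit{\underline{Step 1: The mollified function}.}
The family $(f_\tau)$ is tame for the gauge $1/\tau$. The right-hand side of \eqref{refined} is therefore at most $C\tau^{-\nu_0}h^HK^{-\theta}$ for some $\nu_0$. Choose $\tau=r^\beta$, with $\beta>0$ so small that $\beta\nu_0\leq H$ and $\theta':=\theta-\beta\nu_0>\frac12$. Since $h=rK\leq T$, the bound becomes $CK^{-\theta'}$.

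For $s\leq-1$, the variance of $\sigma(a)\mathcal N(s)$ is bounded below on the support of $\chi$. Hence $\Phi(s,\cdot)$ and $F^s$ are tame with constant gauge for these $s$, and \eqref{initial} holds uniformly in $\tau$. The claimed estimate thus holds for $f_\tau$. With $w=\eps^{-1}(u_t-u_{t-r})$, it remains to prove that
\begin{equation}\label{laststep}
\big\|\E_{t-r}[\chi(u_t)(\psi-\psi_\tau)(w)]\big\|_2\leq Cr^\theta .
\end{equation}

\noindent\textit{\underline{Step 2: Polynomial approximation on the last step}.}
Let $a=u_{t-r}$, and let $\sigma_*$ be the Taylor polynomial of $\sigma$ at $a$ of a degree $k_0\geq1/H$. On $[-1,0]\times\R^d$ define
\[
U^{(0)}=a,\qquad U^{(j+1)}(z)=T_{-1}U(z)+\eps\int_{-1}^0\!\int G^z\sigma_*(U^{(j)})\,\tx .
\]
By \eqref{bdg} and induction, $U(z)-U^{(j)}(z)=O(\eps^{j+1}+r)$ in every $L^k$, with a constant that is polynomial in $|y_z|$. Put $N'=\int_{-1}^0\int g\,\tx$. Then \eqref{sde} gives, in every $L^k$,
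\[
w=Z+O(r^{1-H}),\qquad Z=M_{-1}+\sigma(a)N'+\eps P,
\]
where $P=\eps^{-1}\int_{-1}^0\int g\,(\sigma_*(U^{(k_0)})-\sigma(a))\,\tx$ has bounded moments of all orders.

Given $\cF_{t-r}$, the variable $P$ lies in a fixed finite sum of Wiener chaoses. Let $\mathcal G$ be generated by $\cF_{t-r}$ and by the part of the noise on $[-1,0]$ that is orthogonal to $N'$. Then $N'$ is independent of $\mathcal G$, and $P$ is a polynomial in $N'$ of bounded degree. Its coefficients are $\mathcal G$-measurable and have bounded moments of all orders.

\medskip\noindent\textit{\underline{Step 3: Proof of \eqref{laststep}}.}
Fix a small $c>0$. After discarding events whose probability is smaller than any power of $r$, we may assume that $|M_{-1}|$, $|\sigma(a)|$ and the coefficients of $P$ are at most $r^{-c}$. For the same reason we may insert a smooth cutoff in $N'$, equal to one on $[-r^{-c},r^{-c}]$ and supported in twice this interval. The event $|w-Z|>r^\theta$ is equally negligible, as $\theta<1-H$. Since $u_t=a+\eps w$, only the values of $a$ in a fixed compact subset of $\{\sigma\neq0\}$ then contribute.

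On the support of the cutoff, $N'\mapsto Z$ is an affine map with slope $\sigma(a)$, plus a polynomial which is $O(\eps^{1/2})$ together with all its derivatives. The conditional law of $Z$ given $\mathcal G$, weighted by the cutoff, therefore has a density whose Schwartz seminorms are bounded by polynomials in $|M_{-1}|$. This remains true after multiplication by $\chi(a+\eps\,\cdot)$. By \eqref{moll} with $\beta\nu\geq\theta$, the estimate \eqref{laststep} holds with $w$ replaced by $Z$ and $u_t$ by $a+\eps Z$.

Finally, when $|w-Z|\leq r^\theta$ we have
\[
|\psi(w)-\psi(Z)|\leq\int_{-r^\theta}^{r^\theta}|\psi'(Z+\zeta)|\,d\zeta,
\]
and similarly for $\psi_\tau$. The functions $\psi'$ and $\psi_\tau'$ are bounded in $L^1((1+|w|)^{-p-2}dw)$, uniformly in $\tau$. The bound on the density shows that the replacement of $w$ by $Z$ costs $O(r^\theta)$.
\end{proof}

\subsection{Weighted variations}
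Let $f$ be admissible. Set $X_i=0$ for $i<L$ and, for $i\geq L$,
\[
X_i=f\big(u_{i/n},n^H\delta_i,\ldots,n^H\delta_{i-L+1}\big)-\sum_{kH\leq\frac12}n^{1-kH}\int_{(i-1)/n}^{i/n}\mu_k(u_s)\,ds .
\]
The variable $X_i$ is $\cF_{i/n}$-measurable, and it has bounded moments of all orders on bounded time intervals. Let $\Pi_j=E_j-E_{j-1}$.

\begin{lemma}\label{weighted}
For each integer $K\geq1$ there is a continuous function $S_K\geq0$ such that, stably,
\[
\frac1{\sqrt n}\sum_{j=1}^{\lfloor n\cdot\rfloor}\sum_{k=0}^{K-1}\Pi_jX_{j+k}\underset{n\to\infty}{\longrightarrow}\int_0^\cdot S_K(u_s)\,dW_s .
\]
Moreover, $S_K\to S$ locally uniformly as $K\to\infty$.
\end{lemma}

\begin{proof}
\textit{\underline{Step 1: Linearization}.}
We realize the sequence in {\bf (v)} as
\[
N_i=n^H\int_\R\!\int\big(G^{(i/n,x)}-G^{((i-1)/n,x)}\big)\,\xi(ds,dy).
\]
It has the stated covariance by scaling and stationarity. Use \eqref{sde} on $[-K',0]$, with $r=1/n$, $t=i/n$, $g_\lambda=g$ and $K'\leq i$. The term $M_{-K'}$ and the part of $N_i$ coming from rescaled times before $-K'$ are both $O((K')^{H-1})$ in $L^2$. For fixed $K'$, \eqref{holder} allows us to replace $\sigma(U)$ by $\sigma(U(-K',0))$ in the stochastic integral, with an error $O(n^{-H})$. Hence
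\[
\limsup_{n\to\infty}\max_{K'\leq i\leq n(T+1)}\|n^H\delta_i-\sigma(u_{i/n})N_i\|_2\leq C(K')^{H-1}.
\]

Let $\varphi_i(a)=f(a,\sigma(a)\mathbf N_i)-\mu_0(a)$. Since $K'$ is arbitrary and $f$ is continuous with polynomial growth, we have for each $k$
\[
\frac1n\sum_{j\leq nT}\big\|X_{j+k}-\varphi_{j+k}(u_{(j-1)/n})\big\|_2^2\longrightarrow0 .
\]
By Doob's inequality, it suffices to treat the martingale differences
\[
\zeta_j^n=n^{-1/2}d_j(u_{(j-1)/n}),\qquad d_j(a)=\sum_{k=0}^{K-1}\Pi_j\varphi_{j+k}(a).
\]
We check the conditions of Proposition \ref{jacod}. The one on fourth moments is clear.

\medskip\noindent\textit{\underline{Step 2: Big blocks}.}
Put $v_j(a)=E_{j-1}d_j(a)^2$ and $S_K(a)^2=\E v_j(a)$. For each $R$, the sequence $(v_j)$ is stationary and integrable in $\mathcal C([-R,R])$, and its law does not depend on $n$. It is ergodic, being a shift-equivariant function of independent and identically distributed slabs of noise. By the ergodic theorem, its average over a time block of fixed length converges to $S_K^2$ in $L^1(\Omega;\mathcal C([-R,R]))$.

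On each block, we freeze $u$ at the left endpoint. Suppose that $|u_s|\leq R$ on $[0,T]$ and that $u$ oscillates by at most $c$ on each block. The error is then bounded by $n^{-1}$ times the sum of the moduli of continuity of the $v_j$ at $c$. The mean of this bound tends to zero with $c$, uniformly in $n$. We let $n\to\infty$, then the block length tend to zero, and then $R\to\infty$. This gives, in probability,
\[
\sum_{j\leq nt}E_{j-1}(\zeta_j^n)^2\longrightarrow\int_0^tS_K(u_s)^2\,ds .
\]

\noindent\textit{\underline{Step 3: Asymptotic orthogonality}.}
By the Cauchy--Schwarz inequality, the last sum in Proposition \ref{jacod} has $L^1$ norm at most $C\|Y_T-Y_0\|_2$. By martingale representation and density, it is enough to consider
\[
Y_t=Z\int_{t\wedge t_0}^{t\wedge t_1}\!\int\psi(y)\,\xi(ds,dy),
\]
with $Z$ bounded and $\cF_{t_0}$-measurable, and $\psi$ smooth with compact support. The two slabs containing $t_0$ and $t_1$ are negligible.

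Let $\xi_j$ be the integral of $\psi$ against the noise in the $j$th slab. As $\Lambda*\psi$ is bounded, $|\E[N_i\xi_j]|\leq Cn^{H-1}$ for all $i$. Given $\cF_{(j-1)/n}$, the variable $\varphi_{j+k}(u_{(j-1)/n})$ is a function of the Gaussian vector $\mathbf N_{j+k}-E_{j-1}\mathbf N_{j+k}$, whose law depends only on $k$. The projection of $\xi_j$ on this vector has norm $O(n^{H-1})$. The sum under study is therefore $O(n^{H-\frac12})$ in $L^1$, and Proposition \ref{jacod} applies.

\medskip\noindent\textit{\underline{Step 4: The limit $K\to\infty$}.}
For $k\geq1$, the variable $E_{k-1}\varphi_k(a)$ is a smooth function of $E_{k-1}\mathbf N_k$, with a gradient of polynomial growth, locally uniformly in $a$. In case (b) this holds because $\sigma\neq0$ on the support of $\chi$. Lemma \ref{probe1} gives $\|\Pi_0\mathbf N_k\|_2\leq Ck^{H-\frac32}$. By the Gaussian Poincar\'e inequality,
\[
\|\Pi_0\varphi_k(a)\|_2\leq Ck^{H-\frac32},
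\]
which is summable. Thus $S_K(a)^2$ converges locally uniformly to
\[
\sum_{k,l\geq0}\E[\Pi_0\varphi_k(a)\,\Pi_0\varphi_l(a)].
\]
Since $\varphi_i(a)=\sum_{j\leq i}\Pi_j\varphi_i(a)$, stationarity shows that this sum is $S(a)^2$.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
The functions $\mu_k$ were defined in Sections \ref{local} and \ref{compute}, and the claim on parity follows from Lemma \ref{ident}. The process in the theorem differs from $n^{-1/2}\sum_{i\leq n\cdot}X_i$ by boundary terms that tend to zero uniformly. Proposition \ref{key} and Lemmas \ref{average} and \ref{rough} provide $\theta'\in(\frac12,1)$ such that
\begin{equation}\label{mixingale}
\|E_{i-K}X_i\|_2\leq CK^{-\theta'},\qquad1\leq K\leq i\leq nT .
\end{equation}
Fix $K$, let $K_l=2^lK$, and decompose
\[
X_i=\big(X_i-E_{(i-K)^+}X_i\big)+\sum_{l\geq0}X_{i,l}+E_0X_i,\qquad
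X_{i,l}=\big(E_{(i-K_l)^+}-E_{(i-2K_l)^+}\big)X_i .
\]

By \eqref{mixingale}, we have $n^{-1/2}\sum_{i\leq nT}\|E_0X_i\|_2\leq Cn^{\frac12-\theta'}\to0$.

The variable $X_{i,l}$ vanishes for $i\leq K_l$, and $\|X_{i,l}\|_2\leq CK_l^{-\theta'}$. Along each residue class modulo $K_l$, these variables are martingale differences, and at most $nT/K_l$ of them are nonzero. Doob's inequality gives
\[
\sum_{l\geq0}\Big\|\sup_{t\leq T}\Big|\frac1{\sqrt n}\sum_{i\leq nt}X_{i,l}\Big|\,\Big\|_2\leq C\sum_{l\geq0}K_l^{\frac12-\theta'}\leq CK^{\frac12-\theta'} .
\]

Finally, $\sum_{i\leq nt}(X_i-E_{(i-K)^+}X_i)$ differs from the double sum of Lemma \ref{weighted} by at most $K^2$ terms. These terms are bounded in $L^4$, so their maximum over $t\leq T$ is $o(\sqrt n)$ in probability. We let $n\to\infty$ and then $K\to\infty$, and Lemma \ref{weighted} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
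Here $H=\frac14$ and the test function is even, so only $\mu_0$ and $\mu_2$ occur, the latter with the factor $n^{-1/2}$. If $p$ is an even integer, we apply Theorem \ref{main1} to $f(w)=w^p$.

Otherwise we apply it to $\chi(a)|w|^p$. By \eqref{structure}, the factor $\chi$ has no effect on the event that $(u_s)_{s\leq T}$ stays in the interior of $\{\chi=1\}$. Stable convergence can be restricted to such events, and they exhaust the event in the statement. Formula \eqref{mu2} extends to $|w|^p$ on $\{\sigma\neq0\}$ by \eqref{structure} and \eqref{moll}.

In both cases $\mu_0=m_p|\sigma|^p$ and $S=c_p|\sigma|^p$. Since $f_{2j}=2^j\partial_v^j\mu_0$ and $m_p$ is proportional to $v^{p/2}$, we have
\[
f_4=p(p-2)v^{-2}\mu_0,\qquad f_6=p(p-2)(p-4)v^{-3}\mu_0 .
\]
Inserting these values in \eqref{mu2} gives $\mu_2=\beta_p$.
\end{proof}

\end{document}
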